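\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\nolinebreak\hfill$\Box$\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}

\title{How Hard Is Bribery in Random Elections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study whether bribery remains intractable when the election is drawn at random. Many bribery problems are NP-complete, but the evidence gathered so far has been that attacks on random elections are easy. We prove that bribery is hard on average under impartial culture, the standard model of a random election, assuming that lattice problems are hard in the worst case. For approval voting with unweighted voters and small random prices, every efficient algorithm has only a negligible chance of finding a cheapest bribery that gives a specified candidate a one percent lead. The same holds for simply making the candidate a winner, if he or she is very slightly less popular than the others. For Copeland voting with $n$ voters, many candidates, and neither weights nor prices, every efficient algorithm that gives valid lower bounds on the margin of victory is off by more than $n^{1/12-\eps}$ on almost all elections. In particular, Copeland bribery under impartial culture is not solvable in average polynomial time.
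\end{abstract}

\section{Introduction}

This paper is about the average-case complexity of bribery. We ask whether it can be hard to compute the best way of changing an election's outcome when the votes were not chosen by an adversary, but were cast independently and uniformly at random.

The complexity of bribery was first studied by Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}. They proved that bribery is NP-complete for approval voting, and they classified the weighted problem for all scoring protocols. With Rothe, they later proved NP-completeness for Copeland voting~\cite{FHHR09}. Results of this kind are often read as saying that complexity can protect an election. However, as~\cite{FHH09} itself warns, NP-completeness need not make the natural instances hard, and it is difficult to find an input distribution that is both plausible and open to analysis.

Since then the evidence has pointed toward easiness. Simple heuristics manipulate large classes of election systems on most inputs~\cite{CS06,PR07,XC08}. Under impartial culture, a random attempt at manipulation succeeds with nonnegligible probability for every system that is far from trivial~\cite{FKKN11,MR15}. Hard instances are rare in experiments~\cite{Wal11}, and even Dodgson winners can usually be found greedily when the voters are many~\cite{HH09}. The survey~\cite{FP10} describes this line of work. Erd\'elyi et al.~\cite{EHRS09} stress that being frequently correct is not the same as running in average polynomial time, so two separate questions arise. Can an efficient algorithm usually \emph{find} an optimal attack? And can it usually \emph{know} that there is no better one?

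The hardness results that go beyond the usual worst-case setting leave both questions open for uniformly random votes. Elkind and Lipmaa~\cite{EL05} build one-way functions into the election system. In the semi-random model of Xia and Zheng~\cite{XZ21,XZ22}, an adversary chooses the distribution of each vote. In the continuous model of Kouteck\'y et al.~\cite{KMVS26}, the distribution of voter types is part of the input. With exponentially large weights, and prices equal to weights, two-candidate bribery is a subset-sum problem, whose random instances have long been used in cryptography~\cite{IN96}. That hardness comes from the large numbers and not from the votes.

We show that, under the two standard assumptions of lattice cryptography, the answer to both questions can be no. To our knowledge these are the first average-case hardness results for attacks on a standard election system with unweighted voters under impartial culture.

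Our first result (Theorem~\ref{thm:approval}) concerns finding a bribery. In a random approval election with $n$ voters, $n^{\eps}$ candidates, and polynomially bounded random prices, a cheapest bribery that gives the preferred candidate a prescribed small lead can be found only with negligible probability. So the problem is hard on almost every election, and not merely on a rare one.

Our second result (Theorem~\ref{thm:copeland}) concerns knowing that there is no cheap bribery. This is the task of an election auditor, who needs a valid lower bound on the margin of victory~\cite{Xia12}. In a random Copeland election with $n$ voters and $n^{10}$ candidates, the margin is about $\sqrt n$. We prove that it almost never can be certified to within $n^{1/12-\eps}$. The reason is that one can hide an unusually cheap bribery in an election that no efficient test can tell from a random one.

The scope of these results should be stated plainly. They are conditional, as they must be while P versus NP is open. They need a growing number of candidates. Their gaps are additive and of lower order than the optimum, so they do not prevent a briber from coming within a factor of $1+o(1)$ of the best cost. For additive approximation algorithms in the worst case, see Keller, Hassidim, and Hazon~\cite{KHH19}.

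Our proofs build on ideas from two other areas. Repairing a rounded linear program with variables of small reduced cost goes back to Dyer and Frieze's work on random knapsack problems~\cite{DF89}; see also~\cite{BDHT23}. Vafa and Vaikuntanathan~\cite{VV25} base the hardness of random balancing problems on lattices. The periodic structure that we hide in a Copeland election is a discrete relative of the ``pancakes'' of continuous LWE~\cite{BRST21,GVV22}, which have been used to prove that learning halfspaces is hard~\cite{DKR23,Tie23}. What is new here is that such structure is forced by, or can be concealed in, ordinary random elections.

Section~\ref{sec:prelim} defines the elections, the problems, and the assumptions. Section~\ref{sec:approval} treats approval voting, and Section~\ref{sec:copeland} treats Copeland voting.

\section{Preliminaries}\label{sec:prelim}

\subsection{Election Systems}

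In \emph{approval} voting each voter approves of some set of candidates, and the candidates with the most approvals win. In \emph{Copeland} voting each voter ranks all the candidates. Candidate $c$ \emph{defeats} candidate $x$ if more than half of the voters rank $c$ above $x$, and the candidates with the fewest defeats win. Our Copeland elections have an odd number of voters, so the treatment of tied contests does not matter. The \emph{runner-up} is the candidate with the second fewest defeats, with ties broken arbitrarily.

Under \emph{impartial culture} the votes are independent and uniformly distributed. For approval voting, this means that each voter approves of each candidate independently with probability $1/2$. For Copeland voting, each vote is a uniformly random ranking. All our voters are unweighted.

\subsection{Bribery Problems}

To bribe a voter is to replace his or her vote with a vote of our choice. We consider the following problems.

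\begin{description}
\item[Name:] approval-\$bribery with a lead.
\item[Given:] An approval election, a price for each voter, a candidate $p$, and an integer $\ell\ge0$.
\item[Task:] Find a bribery of least total price after which $p$ has at least $\ell$ more approvals than each other candidate.
\end{description}
The cases $\ell=0$ and $\ell=1$ are the nonunique-winner and unique-winner problems of~\cite{FHH09}. We call a bribery \emph{successful} if it achieves the lead, and write $\opt$ for the least price of a successful bribery.

\begin{description}
\item[Name:] Copeland-bribery.
\item[Given:] A Copeland election, a candidate $p$, and an integer $k\ge0$.
\item[Question:] Can $p$ be made a winner by bribing at most $k$ voters?
\end{description}
The \emph{margin of victory} of an election is the least number of voters one must bribe to change the set of winners.

\subsection{Average-Case Hardness and Lattice Assumptions}

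Throughout, $n$ is the number of voters and is assumed to be large. Logarithms are natural, and $x\pm y$ denotes a number between $x-y$ and $x+y$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. An \emph{efficient algorithm} is a possibly randomized family of polynomial-size circuits.

\begin{definition}
A \emph{certifier} for a quantity is an efficient algorithm whose output is, on every input, at most that quantity.
\end{definition}

A problem with an input distribution is in \emph{average polynomial time} if, for every $\delta>0$, it can be solved in time polynomial in the input length and $1/\delta$ by an algorithm that is never wrong but may answer ``don't know'' with probability at most $\delta$; see~\cite{BT06}.

We use the short integer solution (SIS) and learning with errors (LWE) assumptions in the following forms.

\begin{assumption}[SIS]
Let $8k\le n\le k^{O(1)}$, and let $Q$ be the least power of two with $Q\ge n^2$. Given a uniformly random $H\in\Z_Q^{k\times n}$, every efficient algorithm has negligible probability of finding a nonzero $x\in\{0,1\}^n$ with $Hx\equiv0\pmod Q$.
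\end{assumption}

\begin{assumption}[LWE]
Let $P$ be a prime with $N^2\le P\le N^{O(1)}$. There is a distribution $\chi$ on the integers in $[-P/100,P/100]$ such that efficient algorithms have negligible advantage in distinguishing the following two kinds of polynomially long lists.
\begin{enumerate}
\item Independent uniform samples $(\alpha,\beta)\in\Z_P^N\times\Z_P$.
\item Independent samples $(\alpha,\langle\alpha,s\rangle+e)$ with $\alpha$ uniform and $e\sim\chi$, for one uniformly random secret $s\in\{0,1\}^N$.
\end{enumerate}
\end{assumption}

Both assumptions follow from the worst-case hardness of approximating the shortest independent vectors problem to within polynomial factors. For SIS this is due to Ajtai~\cite{Ajt96} and Micciancio and Regev~\cite{MR07}. For LWE it is due to Regev~\cite{Reg09}, whose reduction is quantum, together with the reductions to binary secrets in~\cite{BLPRS13,Mic18}.

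Finally, we need the fact that a sum $Z$ of independent Bernoulli variables with variance $V$ is nearly uniform modulo $P$ when $V$ is much larger than $P^2$:
\begin{equation}\label{eq:residue}
\Pr[Z\equiv r \pmod P]=\bigl(1\pm Pe^{-8V/P^2}\bigr)/P\qquad\text{for all }r.
\end{equation}
Indeed, $|\E e^{2\pi ijZ/P}|\le e^{-2V\sin^2(\pi j/P)}\le e^{-8V/P^2}$ for $0<j<P$, and \eqref{eq:residue} follows by Fourier inversion.

\section{Approval}\label{sec:approval}

In this section we show that a cheapest bribery in a random approval election almost never can be found. Fix $0<\eps\le1/32$. The candidates are $p$ and $m=\lfloor n^\eps\rfloor$ \emph{rivals}. Each voter approves of each rival with probability $1/2$, approves of $p$ with probability $q\le1/2$, and has a price drawn uniformly from $\{1,\ldots,n^2\}$. All these choices are independent. Let
\[
\gamma=\tfrac12-q+\ell/n .
\]
Thus $\gamma n$ is the expected distance between $p$'s standing and the required lead.

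\begin{theorem}\label{thm:approval}
Assume SIS, and let $m^2/\sqrt n\le\gamma\le1/4$. Every efficient algorithm has negligible probability of finding a successful bribery of price at most $\opt+\gamma n^2/(6m)$.
\end{theorem}

Two cases are of particular interest. If $q=1/2$ and $\ell=\lceil n/100\rceil$, then the election is drawn from impartial culture and the briber wants a one percent lead. If $\ell=0$, then we have the problem of~\cite{FHH09}, and $q$ may be as close to $1/2$ as $1/2-n^{-1/2+2\eps}$.

The idea of the proof is that an optimal briber wastes nothing. Pushing a rival even one vote lower than necessary costs money, and a random electorate is varied enough that this cost can always be avoided. So all the rivals end in a perfect tie.

\begin{lemma}\label{lem:tie}
Except with negligible probability, the following holds for every successful bribery of price at most $\opt+\gamma n^2/(6m)$. Some voters are not bribed, and the unbribed voters give all the rivals the same number of approvals.
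\end{lemma}

Before proving the lemma, let us see why perfect ties are hard to arrange.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:approval}]
Let $Q=2^B$ be as in the SIS assumption, and let $k=\lfloor(m-1)/B\rfloor$. Given $H\in\Z_Q^{k\times n}$, we build an election with one voter for each column. Name one rival $c_0$, and name $kB$ other rivals $c_{j,i}$, where $1\le j\le k$ and $0\le i<B$. We write $a_{vc}=1$ if voter $v$ approves of $c$, and $a_{vc}=0$ otherwise.

Choose $a_{vc_0}$ uniformly, and let the $a_{vc_{j,i}}$ be the binary digits of $(H_{jv}-a_{vc_0})\bmod Q$. Draw all other approvals and all prices as in our model. Since $H$ is uniform, the election has exactly the required distribution. Since $\sum_i2^i\equiv-1$, we have
\[
H_{jv}\equiv\sum_{i<B}2^i\bigl(a_{vc_{j,i}}-a_{vc_0}\bigr)\pmod Q .
\]
Suppose that we find a bribery as in the theorem, and sum this congruence over the unbribed voters. By Lemma~\ref{lem:tie}, except with negligible probability, the right-hand side sums to zero for every $j$ and the set of unbribed voters is nonempty. The indicator vector of this set solves the SIS instance.
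\end{proof}

We now turn to Lemma~\ref{lem:tie}. Divide all prices by $n^2$, and let $\pi_v\in(0,1]$ be the price of voter $v$. Let $a_v\in\{0,1\}^m$ be the vector of $v$'s approvals of the rivals. Let $b_v=1$ if $v$ does not approve of $p$, and $b_v=0$ otherwise. It is best for a bribed voter to approve of $p$ alone. Hence a set $S$ of voters can be bribed successfully if and only if
\[
\sum_{v\in S}g_v\ge d,\qquad\text{where}\quad g_v=a_v+b_v\mathbf 1,\qquad d=\ell\mathbf 1+\sum_v(g_v-\mathbf 1).
\]
Here $\mathbf1$ is the all-ones vector, and $\E d=\gamma n\mathbf1$. We call $\sum_{v\in S}g_v-d$ the \emph{slack} of $S$. If the slack is zero, then the unbribed voters give all the rivals the same score. Also, the set of all voters has slack $(n-\ell)\mathbf 1\neq0$. So it suffices to show that cheap briberies have zero slack.

Consider the linear relaxation
\[
\min\Bigl\{\sum_v\pi_vx_v \;\Bigm|\; \sum_vx_vg_v\ge d,\ 0\le x_v\le1\Bigr\}.
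\]
For $y\in\mathbb R^m_{\ge0}$, let $r_v(y)=\pi_v-y\cdot g_v$. Let $x^*$ be an optimal solution, and let $y^*$ be optimal dual multipliers for the covering constraints. By complementary slackness, $x^*_v=1$ if $r_v(y^*)<0$, and $x^*_v=0$ if $r_v(y^*)>0$. Moreover, constraint $c$ is tight if $y^*_c>0$. Our first step is to show that every rival has a substantial multiplier.

\begin{lemma}\label{lem:dual}
Except with negligible probability, $\|y^*\|_1\le0.35$ and $y^*_c\ge\gamma/(3m)$ for every rival $c$.
\end{lemma}

\begin{proof}
Let $(g,b)$ be the data of a random voter, and put $h_c(y)=\E[g_c\min(1,y\cdot g)]$. The conditions $r_v(y)<0$ and $r_v(y)\le0$ define halfspaces in the $m+1$ coordinates $(\pi_v,g_v)$. Given $g_v$, each has probability $\min(1,y\cdot g_v)\pm n^{-2}$.

By the Vapnik--Chervonenkis inequality~\cite{VC71}, except with negligible probability, both
\[
\sum_{v:\,r_v(y)<0}g_{vc}\qquad\text{and}\qquad\sum_{v:\,r_v(y)\le0}g_{vc}
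\]
equal $nh_c(y)\pm O(\sqrt{nm\log n})$, for all $y$ and $c$ simultaneously. Likewise $d_c=\gamma n\pm O(\sqrt{nm\log n})$. For $y=y^*$, the sum $\sum_vx^*_vg_{vc}$ lies between the two displayed sums. So for some $\delta=O(\sqrt{m\log n/n})$,
\begin{equation}\label{eq:h}
h_c(y^*)\ge\gamma-\delta\ \text{ for all }c,\qquad h_c(y^*)\le\gamma+\delta\ \text{ if }y^*_c>0 .
\end{equation}
Note that $\delta=o(\gamma/m)$. In particular, $y^*\ne0$.

Let $Y=\|y^*\|_1$, and let $c^*$ be a rival with the largest multiplier. We have $1/2\le\Pr[b=1]\le3/4$. Counting only the case $b=1$ gives $h_{c^*}(y^*)\ge\frac34\min(1,Y)$. So \eqref{eq:h} and $\gamma\le1/4$ give $Y\le0.35$. Then $y^*\cdot g\le2Y<1$ always, and therefore
\[
h_c(y^*)=\E[g_c\,(y^*\cdot g)]=\kappa Y+y^*_c/4,\qquad\text{where }\kappa=\E[(b+\tfrac12)^2]\le\tfrac74 .
\]
Now \eqref{eq:h} gives $y^*_{c^*}-y^*_c\le8\delta$ and $2Y\ge\gamma-\delta$. Thus $y^*_c\ge(\gamma-\delta)/(2m)-8\delta\ge\gamma/(3m)$.
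\end{proof}

Next we show that the voters whose prices are close to the threshold can repair any small error exactly. Let $\tau=10m^8/n$. Given $y$, call a voter $v$ with $b_v=1$ \emph{high} if $\tau\le r_v(y)\le2\tau$, and \emph{low} if $-2\tau\le r_v(y)\le-\tau$. A \emph{switch for $c$} is a pair $(U,U')$ of disjoint sets, with at most $m^2$ voters in all, such that $\sum_{v\in U}g_v-\sum_{v\in U'}g_v$ is the $c$th unit vector.

\begin{lemma}\label{lem:repair}
Except with negligible probability, the following holds for every $y\in(n^{-2}\Z_{\ge0})^m$ with $\gamma/4\le\|y\|_1\le0.35$. There are disjoint sets $V_0$ and $V_+$ of $m^8$ high voters each, and a set $V_-$ of $m^8$ low voters, such that:
\begin{enumerate}
\item $V_0$ contains $2m$ switches for each rival, and no two of these switches share a voter;
\item every $z\in\mathbb R^m$ with $\|z\|_\infty\le4m^4$ can be written as $\sum_{v\in V_+}\lambda_vg_v-\sum_{v\in V_-}\lambda_vg_v$ with all $\lambda_v\in[0,1]$.
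\end{enumerate}
\end{lemma}

\begin{proof}
There are $e^{O(m\log n)}=e^{o(m^2)}$ vectors $y$. So it suffices to fix $y$ and bound the failure probability by $e^{-m^2}$.

If $b_v=1$, then $2\tau<\gamma/4\le y\cdot g_v\le0.7$. Both $y\cdot g_v$ and $\tau$ are multiples of $n^{-2}$. So exactly $\tau n^2+1$ of the possible prices make $v$ high, whatever $a_v$ is, and equally many make $v$ low. Hence, given which voters are high and which are low, their vectors $a_v$ are independent and uniform. The expected number of voters of each kind is at least $5m^8$. By the Chernoff bound, the three sets exist except with probability $e^{-\Omega(m^8)}$. We choose them by voter index.

For part~1, fix a rival $c$ and a group of $m^2$ high voters. The group has $2^{m^2}$ subsets. The size of a subset and the sum of its vectors $a_v$ together take at most $(m^2+1)^{m+1}<2^{m^2}$ values. So two subsets agree in both. Removing their intersection gives disjoint nonempty sets with the same size and the same sum. Flip the bit $a_{vc}$ of one voter in these sets. The two sets, in a suitable order, now form a switch for $c$.

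We have mapped every outcome of the group's approvals to an outcome that contains a switch for $c$, and the map is at most $m^2$-to-one. So a group contains such a switch with probability at least $m^{-2}$. Divide $V_0$ into $m^5$ groups for each rival. By the Chernoff bound, part~1 fails with probability $e^{-\Omega(m^3)}$.

For part~2, by the separating hyperplane theorem it suffices to show that every $\theta$ with $\|\theta\|_1=1$ satisfies
\[
\sum_{v\in V_+}\max(0,\theta\cdot g_v)+\sum_{v\in V_-}\max(0,-\theta\cdot g_v)\ge4m^4 .
\]
Some coordinate of $\theta$ has absolute value at least $1/m$, so $\E|\theta\cdot g_v|\ge1/(2m)$. Thus the left-hand side has expectation at least $m^7/2$. By Hoeffding's inequality, it is at least $m^7/4$ except with probability $e^{-\Omega(m^6)}$. Apply this to an $m^{-2}$-net, in the $\ell_1$ norm, of size $e^{O(m\log m)}$. Passing from $\theta$ to the nearest point of the net changes the left-hand side by at most $4m^6$, and part~2 follows.
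\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tie}]
Assume the conclusions of Lemmas~\ref{lem:dual} and~\ref{lem:repair}. Write $r_v=r_v(y^*)$, $T=\{v\mid r_v<0\}$, and $\Lambda=y^*\cdot d+\sum_{v\in T}r_v$. For every set $S$ of voters,
\begin{equation}\label{eq:gap}
\sum_{v\in S}\pi_v=\Lambda+y^*\cdot\mathrm{slack}(S)+\sum_{v\in S\triangle T}|r_v| .
\end{equation}
So a successful bribery with nonzero slack costs at least $\Lambda+\gamma/(3m)$. We will show that $\opt<\Lambda+\gamma/(6m)$, which proves the lemma.

Round $y^*$ down to multiples of $n^{-2}$, and take the sets $V_0,V_+,V_-$ for the rounded vector. The rounding changes each $r_v$ by at most $2m/n^2\le\tau/2$. So the voters in these sets have $|r_v|\le3\tau$. Also, $x^*$ is $0$ on $V_0\cup V_+$ and is $1$ on $V_-$. All multipliers are positive, so $\sum_vx^*_vg_v=d$. We modify $x^*$ in four steps.
\begin{enumerate}
\item For each of the $2m^2$ switches $(U,U')$, set $x_v=1$ on $U'$. This changes each coordinate of $\sum_v x_vg_v$ by at most $4m^4$.
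\item Restore the equation $\sum_vx_vg_v=d$ by changing $x$ on $V_+\cup V_-$, using part~2 of Lemma~\ref{lem:repair}.
\item Keep the integral coordinates of $x$ fixed, and move to a vertex of the set of solutions of these $m$ equations in $[0,1]^n$. At most $m$ coordinates remain fractional. Round them down. Each constraint now falls short by an integer between $0$ and $2m$.
\item For each rival, make up the shortfall by exchanging $U'$ for $U$ in that many of his or her switches.
\end{enumerate}
The result is a set $S$ with zero slack. It differs from $T$ only on $V_0\cup V_+\cup V_-$ and on voters with $r_v=0$. By \eqref{eq:gap}, its price is at most $\Lambda+9m^8\tau=\Lambda+90m^{16}/n$. Since $n\ge m^{32}$ and $\gamma\ge m^2/\sqrt n$, this is less than $\Lambda+\gamma/(6m)$.
\end{proof}

\section{Copeland}\label{sec:copeland}

The previous section relied on prices. We now drop them and consider Copeland elections drawn from impartial culture, with $n$ voters ($n$ odd) and $m=n^{10}$ candidates. Fix $0<\eps<1/12$.

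\begin{theorem}\label{thm:copeland}
Assume LWE. For every certifier for the Copeland margin of victory, with probability $1-o(1)$ its output is more than $n^{1/12-\eps}$ below the margin.
\end{theorem}

Here is the plan of the proof. In a random election, the numbers of votes that the other candidates receive against the winner $w$ are smoothly distributed. This makes the margin of victory predictable. Using LWE samples, we generate elections in which these numbers cluster around the terms of an arithmetic progression once a certain secret set of voters has been bribed. We place one cluster just above $n/2$, so that $w$ loses to all of it. That saves a polynomial number of bribes. A certifier must lower its answer on such elections, and so a good certifier would tell them from random ones.

\subsection{The Margin of a Random Election}

We generate the votes from independent \emph{utilities} $U_{vx}$, uniform in $[0,1]$. Voter $v$ ranks the candidates $x$ by decreasing $U_{vx}$. (Our algorithms use polynomially many bits of each utility, which changes probabilities negligibly.) The \emph{strength} of $x$ is $\mu_x=\sum_v(U_{vx}-\frac12)$. We call $x$ \emph{regular} if
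\[
\sum_vU_{vx}(1-U_{vx})=n/6\pm\sqrt n\log n .
\]
By Hoeffding's inequality, all candidates are regular except with negligible probability.

Fix the utilities of $x$ and a set $S$ of bribed voters. For a random candidate $c$, the number of unbribed voters who prefer $c$ to $x$ is a sum of independent Bernoulli variables with parameters $1-U_{vx}$. If the bribed voters rank $x$ last, then $c$ receives $n/2-t^-_x(S)$ votes against $x$ in expectation. If they rank $x$ first, then the expectation is $n/2-t^+_x(S)$. Here
\[
t_x^-(S)=\mu_x-\sum_{v\in S}U_{vx},\qquad t_x^+(S)=\mu_x+\sum_{v\in S}(1-U_{vx}).
\]
For two candidates $w$ and $a$, let $f_v=1+U_{vw}-U_{va}\in[0,2]$. Then
\begin{equation}\label{eq:diff}
t_w^-(S)-t_a^+(S)=\mu_w-\mu_a-\sum_{v\in S}f_v .
\end{equation}
Order the voters by decreasing $f_v$. Let $K(w,a)$ be the least $k$ for which the first $k$ values sum to at least $\mu_w-\mu_a$.

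Let $\sigma=\sqrt{n/6}$. Let $\psi$ be the normal density with mean $0$ and variance $\sigma^2$, and let $\Psi(t)=\int_t^\infty\psi$. Put
\[
\eta=\frac{\log^4n}{\sqrt n},\qquad D=\lceil\log^5n\rceil,\qquad I=\bigl[\,0.9\,\sigma\sqrt{\log m},\ 1.1\,\sigma\sqrt{\log m}\,\bigr].
\]
For $t\in I$ we have $\Psi(t)\ge m^{-0.61}$. Since $\psi(t)\ge t\Psi(t)/\sigma^2$, we also have
\begin{equation}\label{eq:hazard}
\Psi(t-h)\ge\bigl(1+h/\sqrt n\bigr)\Psi(t)\qquad\text{for }t\in I\text{ and }0\le h\le t .
\end{equation}
In particular, a shift of $t$ by $D-1$ outweighs any constant number of factors $1\pm\eta$.

\begin{lemma}\label{lem:local}
Let $x$ be regular, let $|S|\le\sqrt n$, and let $Z$ be the number of voters outside $S$ who prefer a random candidate to $x$. Then:
\begin{enumerate}
\item $\Pr[Z=j]=(1\pm\eta/4)\,\psi(j-\E Z)$ for all integers $j$ with $|j-\E Z|\le\sqrt n\log n$;
\item $\Pr[Z-\E Z>t]=(1\pm\eta/2)\,\Psi(t)$ for all $t\in I$.
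\end{enumerate}
Moreover, in a random election, except with negligible probability, the following holds for all $x$, all $S$ with $|S|\le\sqrt n$, and all $t\in I$. The number of other candidates for which $Z-\E Z>t$ is $(1\pm\eta)\,m\Psi(t)$.
\end{lemma}

\begin{proof}
We use the local limit theorem for sums of independent Bernoulli variables: if such a sum has variance $V$, then each of its point probabilities is within $O(1/V)$ of the normal density with the same mean and variance (see~\cite{Pit97}).

Let $V=\sigma^2\pm2\sqrt n\log n$ be the variance of $Z$, and let $z=(j-\E Z)/\sqrt V=O(\log n)$. The function $F(h)=\log\E e^{hZ}$ satisfies $|F'''|\le F''$. So the solution of $F'(h)=j$ has $h=O(|z|/\sqrt V)$, and
\[
F''(h)=V\bigl(1+O(|z|/\sqrt V)\bigr),\qquad hj-F(h)=z^2/2+O(|z|^3/\sqrt V).
\]
Tilting the distribution of $Z$ by $e^{hZ}$ gives a sum of independent Bernoulli variables with mean $j$ and variance $F''(h)$. The local limit theorem for the tilted sum yields
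\[
\Pr[Z=j]=\frac{e^{F(h)-hj}}{\sqrt{2\pi F''(h)}}\bigl(1+O(n^{-1/2})\bigr).
\]
Replacing $V$ by $\sigma^2$, we obtain $\psi(j-\E Z)$ with relative error $O(\log^3n/\sqrt n)$. This proves part~1. Part~2 follows by summation, since by Hoeffding's inequality the values of $j$ outside the range of part~1 have negligible total probability.

For the last claim, condition on the utilities of a regular $x$. The other candidates are independent, and the expected count is at least $n^{3.9}/2$. By the Chernoff bound, the count deviates from its expectation by a fraction more than $\eta/4$ with probability at most $e^{-n^2}$. There are at most $m2^n(n+1)$ choices of $x$, $S$, and the integer threshold.
\end{proof}

We now fix the parameters of our construction. Let $P$ be a prime between $n^{1/12-\eps/2}$ and $2n^{1/12-\eps/2}$, and let
\[
N=\lfloor n^{\eps/4}\rfloor,\qquad L=\lceil P^2n^{1/4+\eps/8}\rceil,\qquad\lambda=NL\,n^{-3/4}\log n .
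\]
Then $N^2\le P$, $NL=O(n^{5/12})$, and
\begin{equation}\label{eq:cost}
NL\lambda=O\bigl(P\,n^{-3\eps/4}\log n\bigr)=o(P).
\end{equation}

For a pair $(w,a)$, let $K=K(w,a)$ and $k=K-\lceil P/20\rceil$. In the order of decreasing $f_v$, let $S_0$ be the first $k-NL$ voters. Divide the next $2NL$ voters into $2N$ \emph{blocks} of $L$ consecutive voters, called $B_{i,0}$ and $B_{i,1}$ for $1\le i\le N$.

\begin{definition}
The pair $(w,a)$ is \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Both candidates are regular, both strengths are $(1\pm0.05)\,\sigma\sqrt{\log m}$, and $\sqrt n/(2\log n)\le K\le\sqrt n$.
\item[(G2)] The values $f_v$ of the voters in the blocks differ from one another by at most $\lambda$.
\item[(G3)] Each block $B$ satisfies $\sum_{v\in B}U_{vw}(1-U_{vw})\ge P^2n^{\eps/16}$.
\item[(G4)] At least $n/20$ voters have $U_{va}\le1/4$ and $1/2\le U_{vw}\le3/4$.
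\end{enumerate}
\end{definition}
These conditions depend only on the utilities of $w$ and $a$, and they can be tested efficiently.

\begin{lemma}\label{lem:null}
In a random election, let $w$ be the strongest candidate, let $a\ne w$ minimize $K(w,a)$, and let $K=K(w,a)$. With probability $1-o(1)$, the pair $(w,a)$ is good, and $w$ is the unique winner after every bribery of at most $K-D$ voters.
\end{lemma}

\begin{proof}
The strengths are independent. By Cram\'er's theorem on moderate deviations~\cite{Pet75}, their tails at the relevant scale are within a factor $1+o(1)$ of the normal tail with variance $n/12$. So their largest values behave like those of a normal sample~\cite{LLR83}. That is, the largest strength is $(1+o(1))\,\sigma\sqrt{\log m}$ in probability, and the first two gaps $\Gamma_1,\Gamma_2$ between the ordered strengths satisfy
\begin{equation}\label{eq:gaps}
\sqrt{24\log m/n}\;(\Gamma_1,\Gamma_2)\ \longrightarrow\ (E_1,E_2/2)
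\end{equation}
in distribution, where $E_1$ and $E_2$ are independent standard exponential variables. Hence $\sqrt n/\log n\le\Gamma_1\le\sqrt n-1$ with probability $1-o(1)$.

Except with negligible probability, for every pair of candidates at least $n/3$ voters have $f_v\ge1$. Then $\Gamma_1/2\le K\le\Gamma_1+1$ and $\mu_a\ge\mu_w-2K$. This gives (G1).

We prove the other conditions for all pairs and all relevant positions in the voter order at once, with negligible failure probability. Condition (G4) follows from the Chernoff bound. For (G2), note that $\xi_v=2-f_v=(1-U_{vw})+U_{va}$ has density $\xi$ on $[0,1]$. By the Chernoff bound, for $\sqrt n/(3\log n)\le i\le2\sqrt n$ the $i$th smallest value lies between $\sqrt{i/n}$ and $2\sqrt{i/n}$. All the blocks lie in this range of positions.

Divide the corresponding range of values into intervals of length $\lambda/2$. The expected number of values in each interval is $\Omega(NL\sqrt{\log n})$, so each contains more than $2NL$ values. Hence $2NL$ consecutive values span at most $\lambda$, which is (G2).

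Given the $\xi_v$, the variables $1-U_{vw}$ of these voters are independent and uniform in $[0,\xi_v]$. So, by Hoeffding's inequality, every $L$ consecutive voters in our range have $\sum U_{vw}(1-U_{vw})=\Omega(Ln^{-1/4}/\sqrt{\log n})$. This implies (G3).

Finally, suppose that a set $S$ of at most $K-D$ voters is bribed, and let $x\ne w$. For the pair $(w,x)$, the $K-1$ largest values $f_v$ sum to less than $\mu_w-\mu_x$, and each of them is at least $1$. Put $t=t_w^-(S)$. Then \eqref{eq:diff} gives $t_x^+(S)\le t-D+1$.

The worst case for $w$ is to be ranked last by the bribed voters, and the best case for $x$ is to be ranked first. So, by Lemma~\ref{lem:local}, $w$ has at most $(1+\eta)m\Psi(t)$ defeats and $x$ has at least $(1-\eta)m\Psi(t-D+1)$ defeats. By \eqref{eq:hazard}, the second number is the larger.
\end{proof}

\subsection{Hiding a Cheaper Bribery}

Lemma~\ref{lem:null} says that about $K$ bribes are needed in a random election. The next lemma shows how to lower this number to $k=K-\lceil P/20\rceil$ without changing the appearance of the election.

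\begin{lemma}\label{lem:plant}
Fix the utilities of a good pair $(w,a)$. There is an efficient procedure that turns a sample $(\alpha,\beta)\in\Z_P^N\times\Z_P$ into the utilities of a new candidate, with the following properties when it is applied to $m-2$ samples.
\begin{enumerate}
\item If the samples are uniform, then the new utilities are within negligible statistical distance of being independent and uniform.
\item If they are LWE samples, then except with negligible probability there are $k$ voters such that, after these voters rank $a$ first and $w$ last, $a$ has fewer defeats than $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a candidate $c$, let $Y_{i,j}$ be the number of voters in $B_{i,j}$ who prefer $c$ to $w$. Let $R$ be the set of voters who are neither in $S_0$ nor in a block, and let $Y_R$ be the number of them who prefer $c$ to $w$. Put $J=(n+1)/2+\lceil P/100\rceil$. The \emph{signature} of $c$ is the pair $(\alpha(c),\beta(c))$ defined modulo $P$ by
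\[
\alpha_i(c)=Y_{i,0}-Y_{i,1},\qquad\beta(c)=J-k-Y_R-\sum_iY_{i,1}.
\]

Given $(\alpha,\beta)$, the procedure produces a candidate with this signature. It first draws uniform utilities on $S_0$ and on the blocks $B_{i,1}$. For each $i$, it then draws uniform utilities on $B_{i,0}$ repeatedly until $\alpha_i(c)=\alpha_i$. Finally, it draws uniform utilities on $R$ repeatedly until $\beta(c)=\beta$.

By \eqref{eq:residue}, (G3), and the regularity of $w$, each attempt succeeds with probability $(1\pm\nu)/P$ for a negligible $\nu$. So $nP$ attempts per step suffice, except with negligible probability. Up to a negligible relative error, the output has density $P^{N+1}$, relative to uniform utilities, on the candidates with the given signature. Averaging over a uniform signature proves part~1.

Now suppose that the samples are LWE samples with secret $s$. We bribe the set
\[
S=S_0\cup B_{1,s_1}\cup\cdots\cup B_{N,s_N},
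\]
which has exactly $k$ voters. After the bribery, $c$ receives
\[
Z=k+Y_R+\sum_iY_{i,1-s_i}
\]
votes against $w$. Since $Y_{i,1-s_i}=Y_{i,1}+s_i(Y_{i,0}-Y_{i,1})$, we have $\beta(c)-\langle\alpha(c),s\rangle\equiv J-Z\pmod P$. Thus, given $s$, the new candidates are independent, and up to a negligible error each has density
\[
\rho=P\cdot\Pr_{e\sim\chi}[\,Z\equiv J-e\pmod P\,]
\]
relative to uniform utilities. In the next two paragraphs, probabilities and expectations over $c$ refer to uniform utilities, and the factor $\rho$ is written out. Let $t=t_w^-(S)$, so that $\E Z=n/2-t$.

We first bound the probability that a new candidate defeats $w$. For every $e$ in the support of $\chi$, we have $J-e>n/2$ and $J-e-\E Z\le u$, where $u=t+P/40$. By Lemma~\ref{lem:local}, and since $\psi$ is decreasing on the positive axis,
\[
\E\bigl[\rho\cdot1_{Z>n/2}\bigr]\ \ge\ \E_e\Bigl[P\sum_{j\ge0}\Pr[Z=J-e+jP]\Bigr]\ \ge\ (1-\eta/2)\,P\sum_{j\ge0}\psi(u+jP).
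\]
The terms outside the range of Lemma~\ref{lem:local} are negligible, and have been absorbed in the factor $1-\eta/2$. The function $\psi$ is convex on $[\sigma,\infty)$, so the trapezoid rule overestimates its integral there. Also, $\psi(u-P/3)\le\frac32\psi(u)$, because $Pu/\sigma^2=o(1)$. Therefore
\[
P\sum_{j\ge0}\psi(u+jP)\ \ge\ \Psi(u)+\tfrac P2\,\psi(u)\ \ge\ \Psi(u-P/3)\ \ge\ \Psi(t-0.3P).
\]

Next we show that the factor $\rho$ does not affect $a$. Condition on which voters prefer $c$ to $a$. The comparisons of $c$ with $w$ remain independent across voters. Except with negligible probability, at least $n/40$ of the unbribed voters described in (G4) prefer $c$ to $a$. Each of them prefers $c$ to $w$ with conditional probability $(1-U_{vw})/(1-U_{va})\in[1/4,2/3]$. So $Z$ has conditional variance $\Omega(n)$, and by \eqref{eq:residue} the conditional expectation of $\rho$ is negligibly far from $1$. Since $\rho\le P$ always, the probability that a new candidate defeats $a$ differs negligibly from its value for uniform utilities. By Lemma~\ref{lem:local}, that value is $(1\pm\eta/2)\Psi(t_a^+(S))$.

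It remains to compare $t_a^+(S)$ with $t$. The first $K$ values $f_v$ sum to at least $\mu_w-\mu_a$. Dropping the last $K-k$ of them loses at most $2(K-k)$. By (G2), passing from the first $k$ voters to $S$ loses at most $NL\lambda$ more. So \eqref{eq:diff} and \eqref{eq:cost} give
\[
t-t_a^+(S)\le2\lceil P/20\rceil+NL\lambda\le0.11P .
\]
By the Chernoff bound, except with negligible probability, $w$ has at least $(1-\eta)m\Psi(t-0.3P)$ defeats and $a$ has at most $(1+\eta)m\Psi(t-0.11P)$ defeats. (The one contest between $w$ and $a$ is absorbed in these error terms.) As $P$ is much larger than $D$, inequality \eqref{eq:hazard} shows that $w$ has more defeats than $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copeland}]
Suppose that, for some constant $\delta>0$ and infinitely many $n$, a certifier comes within $n^{1/12-\eps}$ of the margin with probability at least $\delta$. We distinguish LWE samples from uniform samples as follows.
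\begin{enumerate}
\item Draw uniform utilities for two candidates $w$ and $a$. Reject unless $(w,a)$ is good.
\item Create the other $m-2$ candidates from the samples, using Lemma~\ref{lem:plant}. Reject unless $w$ is the unique winner.
\item Rename the candidates by a random permutation and run the certifier. Accept if its output exceeds $k$.
\end{enumerate}

Suppose that the samples are LWE samples. By Lemma~\ref{lem:plant}, except with negligible probability, if we reach step~3 then the margin is at most $k$. A certifier never exceeds the margin, so we accept with negligible probability.

Suppose that the samples are uniform. Up to a negligible error, we may regard the election as drawn from impartial culture and $(w,a)$ as a uniformly random pair of its candidates. With probability at least $m^{-2}$, independently of the election, this is the pair of Lemma~\ref{lem:null}. With probability at least $\delta-o(1)$, the conclusion of that lemma holds and the certifier succeeds. Its output is then at least $K-D-n^{1/12-\eps}$, which exceeds $k$. So we accept with probability at least $(\delta-o(1))/m^2$, contradicting the LWE assumption.
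\end{proof}

The hidden bribery dethrones $w$. With constant probability it also elects $a$, and this gives hardness for the constructive problem.

\begin{theorem}\label{thm:constructive}
Assume LWE, and consider any certifier for the number of bribes needed to make a given candidate a Copeland winner. With probability at least $1/5-o(1)$, its output for the runner-up is more than $n^{1/12-\eps}$ below the true value.
\end{theorem}

\begin{proof}
We use the same distinguisher, but run the certifier on the candidate $a$, and add one test. We reject unless, for every $x\notin\{w,a\}$, the number of candidates that more than $n/2+k$ voters prefer to $x$ exceeds the number of defeats of $a$. If the test is passed, then after the bribery of Lemma~\ref{lem:plant} every such $x$ still has more defeats than $a$. So that bribery makes $a$ the winner, and again we accept LWE samples with negligible probability.

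For uniform samples, consider the event $\Gamma_2\ge2\Gamma_1$. By \eqref{eq:gaps}, its probability tends to $\Pr[E_2\ge4E_1]=1/5$. Assume this event, together with the events of probability $1-o(1)$ used in Lemma~\ref{lem:null}.

For the second strongest candidate, $K(w,\cdot)\le\Gamma_1+1$. For every weaker candidate, $K(w,\cdot)\ge3\Gamma_1/2$. So the candidate $a$ of Lemma~\ref{lem:null} is the second strongest, and $\mu_x+k\le\mu_a-D$ for all $x\notin\{w,a\}$. By Lemma~\ref{lem:local} and \eqref{eq:hazard}, the new test is passed. In particular, $a$ is the runner-up. By Lemma~\ref{lem:null}, making $a$ a winner takes more than $K-D$ bribes.

Thus a certifier that succeeds with probability $4/5+\delta$ makes us accept uniform samples with probability at least $(\delta-o(1))/m^2$. This again contradicts the LWE assumption.
\end{proof}

\begin{corollary}
Assume LWE. Then Copeland-bribery is not in average polynomial time when the election is drawn from impartial culture with $n$ voters and $n^{10}$ candidates, the candidate $p$ is uniform, and the bribe limit is uniform in $\{0,\ldots,n\}$.
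\end{corollary}

\begin{proof}
Otherwise, run the errorless algorithm with failure probability $1/(100m(n+1))$ on every bribe limit. Output one more than the largest limit on which it answers no, or $0$ if it never does. This is a certifier. On at least $99\%$ of the elections it is exact for all candidates, contradicting Theorem~\ref{thm:constructive}.
\end{proof}

\section{Conclusions}

We have shown that the hardness of bribery is not confined to elections built by reductions. Under standard lattice assumptions, cheapest briberies in random approval elections cannot be found, and the margins of random Copeland elections cannot be certified, on almost all inputs.

The two results are of different kinds. The first limits the briber, but only slightly: by rounding up a vertex of the linear relaxation, he or she overpays by at most $m$ prices. The second limits the auditor, who cannot exclude a cheaper bribery even though a random election almost never has one. It would be interesting to know whether some natural election system and distribution give a multiplicative gap. It would also be interesting to remove the prices from Theorem~\ref{thm:approval}, and to determine how few candidates suffice in Theorem~\ref{thm:copeland}. We have made no attempt to optimize the exponents.

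\end{document}
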